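\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\title{Reductions and the Orbit Spaces of Isometric Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Magata's theorem that an
isometric action and each of its reductions have isometric orbit spaces.
The argument also shows that the theorem does not depend on the fat section
being totally geodesic.
\end{abstract}

\section{Introduction}
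A \emph{fat section} $\Sigma$ of an isometric action $(G,M)$ is a totally
geodesic submanifold which contains all directions normal to the principal
orbits. It carries an action of its \emph{fat Weyl group} $W$, and
$(W,\Sigma)$ is called a \emph{reduction} of $(G,M)$. The model cases are the
sections of \emph{polar actions} (see \cite{PT,Gor}) and the \emph{cores} of
Grove and Searle \cite{GS}. The general notion goes back to Gorodski, Olmos
and Tojeiro \cite{GOT}, who showed that $W\backslash\Sigma$ and
$G\backslash M$ are homeomorphic in the case of representations. Magata
\cite[Theorem 3.1]{Mag} proved that they are isometric, for all proper
isometric actions. A counterpart for singular Riemannian foliations, with a
submetry in place of an isometry, is due to Corro and Moreno \cite{CM}.

Distances between principal orbits are easy to compare. The work lies in
reaching the other points of $\Sigma$. For this Magata quotes the density of
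the regular points in $\Sigma$, which rests on two lemmas from \cite{GOT}.
These require a transversality argument, which identifies the normal bundle
in $\Sigma$ of the intersection with a principal orbit, Clairaut's lemma on
geodesics normal to an orbit, and a description of the regular vectors of the
slice representation.

We reverse the order and deduce density \emph{from} the comparison of
distances. The comparison holds on the closure of the regular points of
$\Sigma$ for free. Hence a shortest geodesic of $\Sigma$ issuing from a
principal orbit is a shortest connection between $G$-orbits for as long as it
stays in this closure. So it could only leave the closure at a right angle to
an orbit, and a tubular neighborhood shows that this is impossible. No
transversality, Killing fields or slice representations are needed.

Section \ref{s:def} contains the definitions and the three textbook facts we
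use. The whole proof is in Section \ref{s:main}. Section \ref{s:general} is
a supplement, in which the same argument is applied to submanifolds that are
not totally geodesic.

\section{Fat Sections and Fat Weyl Groups}\label{s:def}
Throughout, a Lie group $G$ acts smoothly, properly and isometrically on a
complete, connected, finite dimensional Riemannian manifold $M$ with distance
$d$. We write $G_x$ for the isotropy group of a point $x$ and $G_w$ for that
of a tangent vector $w$. A point $p$ is \emph{regular}, and its orbit is
\emph{principal}, if every isotropy group of $(G,M)$ contains a conjugate of
$G_p$. In particular, if $p$ is regular and $G_x\subseteq G_p$, then $x$ is
regular.

The following facts are standard, see \cite[Chapter 5]{PT} or
\cite[Chapter 3]{AB}. The second one is the Hopf--Rinow theorem together with
the first variation formula.
\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
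\item\label{f:1} Orbits are closed embedded submanifolds. The set $M^\reg$ of
regular points is open and nonempty.
\item\label{f:2} Any $x\in M$ is joined to any orbit $G\cdot y$ by a curve of
length $d(x,G\cdot y)=d(G\cdot x,G\cdot y)$. Every unit speed curve of this
length between the two orbits is a geodesic perpendicular to both.
\item\label{f:3} For each orbit there is an $\varepsilon>0$ such that $\exp$
maps its normal vectors $w$ with $|w|<\varepsilon$ diffeomorphically onto an
open neighborhood of the orbit. As $\exp$ is equivariant, $G_{\exp w}=G_w$
for these $w$.
\end{enumerate}

\begin{definition}[\cite{GOT,Mag}]\label{d:fat}
A \textbf{fat section} is a submanifold $\Sigma\subseteq M$ with the
following properties, where $\Sigma^\reg:=\Sigma\cap M^\reg$:
\begin{enumerate}[label=(\Alph*), ref=(\Alph*)]
\item\label{pr:A} it is connected, embedded, complete and totally geodesic,
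\item\label{pr:B} $G\cdot\Sigma=M$,
\item\label{pr:C} $T_p\Sigma$ contains the normal space $\nu_p(G\cdot p)$
whenever $p\in\Sigma^\reg$,
\item\label{pr:D} if $g\in G$ moves a point of $\Sigma^\reg$ into $\Sigma$,
then $g\cdot\Sigma=\Sigma$.
\end{enumerate}
Let $N:=\{g\in G\mid g\cdot\Sigma=\Sigma\}$. The \textbf{fat Weyl group} $W$
is the quotient of $N$ by the subgroup which fixes $\Sigma$ pointwise.
\end{definition}

Let $d_\Sigma$ be the intrinsic distance of $\Sigma$. The \emph{orbital
distances} on $G\backslash M$ and $W\backslash\Sigma$ are
$$d(G\cdot x,G\cdot y)=d(x,G\cdot y)\quad\text{and}\quad
d_\Sigma(W\cdot x,W\cdot y)=d_\Sigma(x,N\cdot y).$$
Both are metrics, because the orbits are closed. To see this for $N$, take
$p\in\Sigma^\reg$. By \ref{pr:D} we have $N=\{g\mid g\cdot p\in\Sigma\}$, and
this set is locally closed since $\Sigma$ is embedded. A locally closed
subgroup is closed, so $N$ acts properly on $M$.

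\section{The Orbit Space of a Reduction}\label{s:main}
\begin{theorem}[{\cite[Theorem 3.1]{Mag}}]\label{t:main}
For every fat section $\Sigma$ of $(G,M)$ the map
$$W\backslash\Sigma\to G\backslash M,\quad W\cdot x\mapsto G\cdot x,$$
is a bijective isometry of the orbital distances.
\end{theorem}

\begin{proof}
The map is well defined, and it is onto by \ref{pr:B}. So we have to show that
\begin{equation}\tag{$*$}
d_\Sigma(x,N\cdot y)=d(x,G\cdot y)
\end{equation}
for all $x,y\in\Sigma$. The inequality $\ge$ is obvious. Let $C$ be the
closure of $\Sigma^\reg$ in $\Sigma$.

\smallskip
\emph{Step 1: $(*)$ holds for $x,y\in C$.}
Both sides are $1$-Lipschitz in $x$ and in $y$, so we may assume that $x$ and
$y$ are regular. A shortest geodesic from $x$ to $G\cdot y$ starts
perpendicularly to $G\cdot x$ by \ref{f:2}, and thus lies in $\Sigma$ by
\ref{pr:C} and \ref{pr:A}. Its endpoint $g\cdot y$ is then in $\Sigma$, so
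$g\in N$ by \ref{pr:D}. This gives $\le$.

\smallskip
\emph{Step 2: $C=\Sigma$.}
Suppose that $q\in\Sigma\setminus C$. A principal orbit $O$ meets $\Sigma$ in
a nonempty closed subset. Since $\Sigma$ is complete, there is a unit speed
geodesic $\gamma\colon[0,\ell]\to\Sigma$ which is shortest in $\Sigma$ from
$O\cap\Sigma$ to $q$. Put $p:=\gamma(0)$ and let $z=\gamma(a)$ be the last
point of $\gamma$ in $C$. Then $0<a<\ell$, because $M^\reg$ is open and
$q\notin C$. As $\gamma$ is shortest and $N\cdot p\subseteq O\cap\Sigma$,
Step 1 yields
$$a=d_\Sigma(z,N\cdot p)=d(z,G\cdot p).$$
So $\gamma|_{[0,a]}$ is shortest \emph{in $M$} between $G\cdot p$ and
$G\cdot z$, and $v:=\gamma'(a)$ is normal to $G\cdot z$ by \ref{f:2}. An
isometry which fixes $v$ fixes the geodesic in direction $v$ pointwise, and
hence fixes $p$. For small $s>0$ we have $\gamma(a+s)=\exp(sv)$, and
\ref{f:3} gives
$$G_{\gamma(a+s)}=G_v\subseteq G_p.$$
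Thus $\gamma(a+s)$ is regular, which contradicts the choice of $a$.
\end{proof}

Step 2 and the injectivity of the map give the following, cf.\
\cite[Proposition 2.8 (viii) and Corollary 3.3]{Mag}.

\begin{corollary}
$\Sigma^\reg$ is dense in $\Sigma$, and $(G\cdot q)\cap\Sigma=W\cdot q$ for
all $q\in\Sigma$.
\end{corollary}

\begin{remark}{\ }
\begin{enumerate}[label=(\roman*)]
\item Step 1 is Magata's argument. The geodesic $\gamma$ and the comparison
of isotropy groups in a tube appear in \cite{GOT}, in the two lemmas which
are quoted as \cite[Lemmas 2.6 and 2.7]{Mag}. There one proves that $\gamma$
is normal to the orbit at $p$ and transports this property to $q$. The new
point is to stop at $z$ instead, where normality is a consequence of Step 1.
\item Since $d(x,G\cdot y)\le d(x,N\cdot y)\le d_\Sigma(x,N\cdot y)$, the
theorem also holds if distances in $\Sigma$ are measured with $d$.
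\item Connectedness of $M$ only serves to make $d$ finite. Without it, $G$ is
transitive on the components of $M$ by \ref{pr:A} and \ref{pr:B}, and the
proof is the same.
\end{enumerate}
\end{remark}

\section{On a Generalization of Fat Sections}\label{s:general}
The argument by Clairaut's lemma needs all of $\gamma$ to be a geodesic of
$M$. In Step 2, however, $\gamma|_{[0,a]}$ is automatically one. This allows
us to drop a hypothesis.

\begin{theorem}\label{t:general}
Theorem \ref{t:main} holds for every connected, embedded and complete
submanifold $\Sigma$ which satisfies \ref{pr:B}, \ref{pr:C} and \ref{pr:D}.
\end{theorem}

\begin{proof}
We used once in each step that $\Sigma$ is totally geodesic.

In Step 1 we need that a shortest unit speed geodesic $c\colon[0,L]\to M$
from $x\in\Sigma^\reg$ to a principal orbit lies in $\Sigma$. We first recall
the argument, known as Kleiner's lemma, which shows that $c$ lies in
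$M^\reg$. If $g$ fixes $c(t)$ and $0<t<L$, then $c|_{[0,t]}$ followed by
$g\cdot c|_{[t,L]}$ is again shortest between the two orbits, and hence a
geodesic. So $g$ fixes $c'(t)$ and therefore $x$, and $c(t)$ is regular.

Every subarc of $c$ is shortest between the orbits of its endpoints, so $c'$
is everywhere normal to the orbits. On $M^\reg$ the normal spaces of the
orbits form a smooth distribution. Extending $c'$ locally and projecting to
this distribution, we see that $c$ is locally an integral curve of a vector
field which, by \ref{pr:C}, is tangent to $\Sigma$. Hence $c(t_0)\in\Sigma$
implies $c(t)\in\Sigma$ for all $t$ near $t_0$. Moreover,
$c([0,t_0))\subseteq\Sigma$ with $t_0>0$ implies $c(t_0)\in\Sigma$, because
$\Sigma$ is complete. Thus $c$ lies in $\Sigma$.

In Step 2 we obtain as before that $\gamma|_{[0,a]}$ is a geodesic of $M$,
that $v$ is normal to $G\cdot z$, and that $G_v\subseteq G_p$. Only the
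equation $\gamma(a+s)=\exp(sv)$ may fail. By \ref{f:3} we can write
$\gamma(a+s)=\exp w(s)$ for small $s$, where $w$ is a smooth curve in the
normal bundle of $G\cdot z$ and $w(0)=0_z$. The differential of $\exp$ at
$0_z$ is the identity of $T_z(G\cdot z)\oplus\nu_z(G\cdot z)$, so
$w(s)/s\to v$ as $s\to0$. Fix $0<\delta<\varepsilon$. The point
$\exp(\delta v)$ has isotropy group $G_v$ and is therefore regular. Since
$M^\reg$ is open, $\exp(\delta w(s)/s)$ is regular for small $s>0$. By
\ref{f:3} its isotropy group is $G_{w(s)}=G_{\gamma(a+s)}$. So $\gamma(a+s)$
is regular, which is the same contradiction as before.
\end{proof}

\begin{example}
Let $T^2$ act on $S^3\subset\C^2$ coordinatewise, and consider the Clifford
torus
$$\Sigma=\{(z_1,z_2)\in S^3\mid z_1\bar z_2\in\R\}
=\{e^{i\theta}(\cos t,\sin t)\mid\theta,t\in\R\}.$$
The $t$-curves meet all orbits and are normal to them, which gives \ref{pr:B}
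and \ref{pr:C}. The regular points are those with $z_1\bar z_2\ne0$, and
$(\lambda,\mu)\in T^2$ multiplies $z_1\bar z_2$ by $\lambda\bar\mu$. So
\ref{pr:D} holds, with $N=\{(\lambda,\pm\lambda)\mid|\lambda|=1\}$. Although
$\Sigma$ is not totally geodesic, Theorem \ref{t:general} applies. Both orbit
spaces are intervals of length $\pi/2$.
\end{example}

\end{document}
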